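\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\Copt}{C_{\mathrm{opt}}}
\newcommand{\poa}{\mathsf{PoA}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hl}{\hat{\ell}}
\newcommand{\ee}{\mathrm{e}}
\allowdisplaybreaks[4]

\title{Optimal Consistency--Robustness Trade-offs for\\ Learning-Augmented Coordination Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learning-augmented coordination mechanism receives a prediction of the demand of a congestion game and raises the latencies of its resources. Its \emph{consistency} and \emph{robustness} measure the loss in social cost when the prediction is right and when it is arbitrary. For polynomial latencies of degree $d$, Christodoulou, Christoforidis, Sgouritsa and Vlachos gave a trade-off between the two in which consistency $1$ comes with robustness $(d+1)^2$.

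For \emph{non-atomic} games we find the exact Pareto frontier. For every $\rho$ between the Price of Anarchy and $d+1$, the best consistency of a $\rho$-robust mechanism is
\[
\frac{d^d\rho^{d+1}}{(d+1)^{d+1}(\rho-1)^d},
\]
and no smaller robustness is possible. In particular, consistency $1$ costs robustness exactly $d+1$. We also find the frontier for every class of standard latency functions that contains the constants.

For \emph{atomic} games we give an $\alpha$-consistent mechanism with robustness $\kappa(\alpha)(d+1)$, where $\kappa$ is an explicit function with $\kappa(1)\approx1.0696$ and $\kappa(\alpha)=1$ for $\alpha\ge1.105$. For every fixed $\alpha$, the constant $\kappa(\alpha)$ is optimal as $d\to\infty$. The modified latencies of this mechanism are not monotone, and they cannot be: with nondecreasing latencies, the optimal robustness at consistency $1$ is $(1+o(1))\,d^2/\ln d$.
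\end{abstract}

\tableofcontents

\section{Introduction}

The cost of selfish behavior in congestion games is known precisely. For polynomial latencies of degree $d$, the Price of Anarchy (PoA) of non-atomic games is $\Theta(d/\ln d)$ \cite{RT02,Rou03}, and the Price of Stability (PoS) of atomic games is $\Theta(d)$ \cite{CG16}. These bounds describe a system in which nobody intervenes.

\textbf{Coordination Mechanisms.}
A coordination mechanism \cite{CKN09,CMP14} intervenes by increasing latencies before the demand is revealed. The added delay counts towards the social cost, while the benchmark remains the optimum of the original game. Christodoulou, Christoforidis, Sgouritsa and Vlachos \cite{CCSV26a} studied such mechanisms in general congestion games when the designer holds a prediction of the demand. Their \textsc{Potential} mechanism has a parameter $\beta\le d+1$. In both the atomic and the non-atomic model they prove consistency at most $(d+1)/\beta$ and robustness $\beta(d+1)$. So, by their bounds, optimal performance under a correct prediction risks a factor $(d+1)^2$ under a wrong one. Their trade-off lower bounds concern a stronger notion of consistency, which leaves open how far the main guarantees are from optimal.

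\subsection{Contributions}

We settle the trade-off exactly for non-atomic games, and up to lower-order terms in $d$ for atomic games. Two functions describe the answer. The first is
\[
B_d(\beta)=\left(1-\frac{d}{d+1}\Big(\frac{\beta}{d+1}\Big)^{1/d}\right)^{-1},\qquad 1\le\beta\le d+1 .
\]
It increases from $B_d(1)\sim d/\ln d$, which is the non-atomic PoA, to $B_d(d+1)=d+1$. The second is given, for $\alpha\ge1$, by
\begin{equation}\label{eq:kappa}
\frac1{\kappa(\alpha)}=\min\Big\{1,\ \inf_{u>0}\big(u+\alpha\chi(u)\big)\Big\},\qquad\text{where}\quad \chi(u)=\frac{u}{\ee^{2u}-\ee^{u}} .
\end{equation}
Numerically $\kappa(1)=1.0696\ldots$, and $\kappa(\alpha)=1$ exactly when $\alpha\ge\sup_{u>0}(1-u)/\chi(u)=1.1044\ldots$. Table~\ref{tbl} lists the main bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
& & \multicolumn{3}{c}{Robustness}\\
\cmidrule(l){3-5}
Model & Consistency & \cite{CCSV26a} & New upper bound & New lower bound\\
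\midrule
Non-atomic & $B_d(\beta)/\beta$ & $\beta(d+1)$ & $B_d(\beta)$ & $B_d(\beta)$\\[2pt]
Non-atomic & $1$ & $(d+1)^2$ & $d+1$ & $d+1$\\[2pt]
Atomic & $\alpha$ & $(d+1)^2/\alpha$ & $\kappa(\alpha)(d+1)$ & $(\kappa(\alpha)-o(1))(d+1)$\\[2pt]
Atomic, monotone & $1$ & $(d+1)^2$ & $(d+1)B_d(1)$ & $(d+1)B_d(1)-o(1)$\\
\bottomrule
\end{tabular}
\caption{Bounds for polynomial latencies of degree $d$. The $o(1)$ terms are for $d\to\infty$ with $\alpha$ fixed. The third row of \cite{CCSV26a} is for $\alpha\le(d+3)/2$. In the last row the modified latencies must be nondecreasing.}
\label{tbl}
\end{table}

\subsubsection{Positive Results}

\textbf{Non-atomic games.}
We show that the mechanism of \cite{CCSV26a}, with no change, is $B_d(\beta)$-robust (Theorem~\ref{thm:na}). This bound never exceeds $d+1$, whereas the earlier one is never below $d+1$. We then extend the construction to general classes of latency functions (Theorem~\ref{thm:class}).

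\textbf{Atomic games.}
Here a new mechanism is needed. Our \textsc{Dip} mechanism is $\alpha$-consistent and $\kappa(\alpha)(d+1)$-robust for all $d$ and $\alpha$ (Theorem~\ref{thm:dip}). For example, it is $1$-consistent and $1.07(d+1)$-robust, or $1.105$-consistent and $(d+1)$-robust. Its modified latencies may decrease at one load, which the model of \cite{CCSV26a} allows. For applications where this is unacceptable, we give a monotone mechanism that is $\alpha$-consistent and $(d+1)B_d(\alpha)/\alpha$-robust (Theorem~\ref{thm:plateau}).

\subsubsection{Impossibility Results}

Our lower bounds hold even if a mechanism is judged by its best equilibrium. In non-atomic games they match the positive results exactly (Theorem~\ref{thm:nalb}). In atomic games they show that $\kappa$ is the limiting frontier, and at both of its ends they match \textsc{Dip} up to an exponentially small additive error (Theorem~\ref{thm:atlb}). They also separate the two models: for no $d\ge1$ is there an atomic mechanism with consistency $1$ and robustness $d+1$. Finally, a monotone atomic mechanism with constant consistency has robustness $\Omega(d^2/\ln d)$ (Theorem~\ref{thm:monlb}).

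We do not determine the atomic frontier exactly for a fixed degree. For monotone atomic mechanisms with fixed $\alpha>1$, our bounds match only up to a factor depending on $\alpha$. We do not address the worst-equilibrium notion (PoA-Robustness) of \cite{CCSV26a}.

\subsubsection{Techniques}

\textbf{Design and analysis.}
The robustness proofs of \cite{CCSV26a} compare the potential with the social cost. In the non-atomic case we use the first-order optimality of a potential minimizer instead. One inequality per edge then gives both consistency and robustness. In the atomic case we keep the comparison with the potential and remove the source of the loss. A threshold mechanism charges little up to the predicted load, so its potential is small at the point where its latency jumps. \textsc{Dip} charges a high latency on \emph{both} sides of the predicted load, and the original latency at that load.

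\textbf{Lower bounds.}
The actual demand is chosen after the latencies are fixed. We use it to test how large a modified latency can be, and we then choose a prediction under which this is too small to deter the players. In non-atomic games the tests are Pigou networks. In atomic games they are ``ladders'' of players who are driven onto a resource one at a time.

\subsection{Further Related Work}

\paragraph{Coordination mechanisms.}
The closest work is \cite{CCSV26a}. The model, the \textsc{Threshold} and \textsc{Potential} mechanisms, and the idea of fixing thresholds at the minimizer of an auxiliary potential all come from there. So does the consistency half of Theorem~\ref{thm:na}, which rests on the approximate potential of \cite{CKS11}. For non-atomic games on parallel links, the same authors \cite{CCSV26b} showed that $d+1$ is the optimal robustness at consistency $1$, with both measures taken at the worst equilibrium. Mechanisms without predictions were studied for parallel links in \cite{CMP14}.

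\paragraph{Inefficiency of equilibria.}
Roughgarden \cite{Rou03} showed that Pigou networks determine the PoA of a latency class. Theorems~\ref{thm:class} and~\ref{thm:nalb} are a counterpart for the whole trade-off curve. Our non-atomic analysis adapts the variational-inequality argument that Correa, Schulz and Stier-Moses \cite{CSS04} used for potential minimizers in capacitated networks. Sharing one resource between each pair of players, so as to force a bad equilibrium, is a device from the PoS lower bounds of \cite{CK05,CG16}.

\paragraph{Taxes.}
Marginal-cost pricing turns the potential into the social cost, and our atomic mechanisms start from this classical fact. Taxes that count towards the social cost were studied for known demand in \cite{KK04,CDR06}. Trade-offs between the PoA and the PoS, for taxes that do not count towards it, appear in \cite{CPM21}.

\section{Model and Notation}\label{sec:model}

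We use the model of \cite{CCSV26a}. There is a finite set $E$ of resources with latency functions $\ell_e$. Unless stated otherwise, $\ell_e(x)=\sum_{k=0}^d a_{e,k}x^k$ with $a_{e,k}\ge0$ and $d\ge1$.

\paragraph{Atomic congestion games.}
A \emph{demand} $r$ is a finite set of players together with a family of strategies (subsets of $E$) for each. In a profile $s$, the load $x_e(s)$ is the number of players using $e$, and each of them pays $\ell_e(x_e(s))$ for it. The social cost is $C(s)=\sum_e x_e(s)\ell_e(x_e(s))$, and the potential is $\Phi^\ell(s)=\sum_e\sum_{i=1}^{x_e(s)}\ell_e(i)$. An equilibrium is a pure Nash equilibrium. For arbitrary latencies, monotone or not, every potential minimizer is an equilibrium \cite{Ros73}.

\paragraph{Non-atomic congestion games.}
The resources are the edges of a directed graph, and a demand $r$ is a finite set of origin--destination pairs with rates. A feasible flow $f$ has social cost $C(f)=\sum_e f_e\ell_e(f_e)$ and potential $\Phi^\ell(f)=\sum_e\int_0^{f_e}\ell_e$. Since latencies may jump, equilibrium means user equilibrium \cite{BS94}: for paths $p,q$ of the same pair with $f_p>0$,
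\[
\ell_p(f)\le\liminf_{\epsilon\downarrow0}\ell_q(f+\epsilon\mathbf 1_q-\epsilon\mathbf 1_p),
\]
where $\ell_p$ is the total latency of $p$. Our upper bounds do not use the graph, and hold for arbitrary strategy sets.

\paragraph{Learning-augmented coordination mechanisms.}
A mechanism sees the resources, their latencies and a predicted demand $\bar r$. It outputs latencies $\hl_e\ge\ell_e$, which in the non-atomic case we assume to be measurable and locally bounded. It is \emph{monotone} if every $\hl_e$ is nondecreasing. We write $\hat C$ and $\hat\Phi$ for the social cost and the potential under $\hl$, and $\Copt(r)$ for the optimal social cost under $\ell$. The actual demand $r$ is arbitrary; its players or origin--destination pairs need not be the predicted ones. A mechanism is
\begin{itemize}
\item \emph{$\alpha$-consistent} if, on every instance, it provides a minimizer of $\hat\Phi$ for the demand $\bar r$ with $\hat C\le\alpha\,\Copt(\bar r)$;
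\item \emph{$\rho$-robust} if, on every instance and for every demand $r$, all minimizers of $\hat\Phi$ have $\hat C\le\rho\,\Copt(r)$.
\end{itemize}
Throughout, $\alpha,\rho\ge1$ are finite. Call a flow or profile \emph{stable} if it is an equilibrium or a potential minimizer under $\hl$. A mechanism is \emph{weakly} $\alpha$-consistent, or \emph{weakly} $\rho$-robust, if the corresponding inequality holds for at least one stable outcome of each relevant demand. We prove upper bounds for the ordinary notions and lower bounds for the weak ones.

\section{Non-atomic Congestion Games}\label{sec:na}

The main result of this section is the following. Section~\ref{sec:nalb} shows that it cannot be improved for any $d$ or $\beta$.

\begin{theorem}\label{thm:na}
For every $\beta\in[1,d+1]$, the \textsc{Potential}$(\beta,\bar r)$ mechanism has
\[
\mbox{Consistency: }\ \frac{B_d(\beta)}{\beta}\,;\qquad\mbox{Robustness: }\ B_d(\beta).
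\]
\end{theorem}

Solving $\rho=B_d(\beta)$ gives $\beta=(d+1)^{d+1}(\rho-1)^d/(d\rho)^d$, and $\rho/\beta$ is the formula in the abstract.

\begin{corollary}
For affine latencies and every $\rho\in[4/3,2]$, there is a $\rho$-robust mechanism with consistency $\rho^2/(4(\rho-1))$.
\end{corollary}

The same method handles other latency functions. Call $\ell$ \emph{standard} if it is continuous and nondecreasing, $x\ell(x)$ is convex and differentiable, and $\ell$ is either identically zero or positive on $(0,\infty)$. Its marginal cost $\ell^*(x)=(x\ell(x))'$ is continuous and nondecreasing, with $\ell^*\ge\ell$ and $\ell^*(0)=\ell(0)$. Let
\[
P_\ell(x,t)=\min_{0\le y\le x}\{y\ell(y)+t(x-y)\}
\]
be the optimal cost of routing $x$ units over two parallel links with latencies $\ell$ and $t$. For a class $\cL$ of standard functions, put $\poa(\cL)=\sup x\ell(x)/P_\ell(x,\ell(x))$. Here and below, suprema range over nonzero $\ell\in\cL$ and $x>0$. If $\cL$ contains the constants, this is its Price of Anarchy \cite{Rou03}. For $\rho\ge\poa(\cL)$, define
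\begin{equation}\label{eq:cap}
h_\ell(x)=\max\big\{t\in[\ell(x),\ell^*(x)]:\ xt\le\rho P_\ell(x,t)\big\},\qquad
\alpha_\cL(\rho)=\sup_{\ell,x}\frac{x\ell(x)}{P_\ell(x,h_\ell(x))}.
\end{equation}
The set in this definition contains $\ell(x)$, so $h_\ell$ is well defined.

\begin{theorem}\label{thm:class}
For every class $\cL$ of standard latency functions and every $\rho\ge\poa(\cL)$, there is a monotone mechanism that is $\alpha_\cL(\rho)$-consistent and $\rho$-robust.
\end{theorem}

\subsection{The \textsc{Threshold} Mechanism}

\begin{definition}[\textsc{Threshold} and \textsc{Potential} \cite{CCSV26a}]
Let $h_e\ge\ell_e$ be continuous and nondecreasing, and let $\bar f$ minimize $\Phi^h$ for the demand $\bar r$. The mechanism \textsc{Threshold}$(h,\bar f)$ sets $\hl_e(x)=\ell_e(x)$ for $x\le\bar f_e$ and $\hl_e(x)=h_e(x)$ for $x>\bar f_e$. The mechanism \textsc{Potential}$(\beta,\bar r)$ is the special case
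\begin{equation}\label{eq:h}
h_e(x)=\sum_{k=0}^d\min\{k+1,\beta\}\,a_{e,k}x^k .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:one}
Suppose that for all $e\in E$ and $x,y\ge0$,
\begin{equation}\label{eq:one}
y\ell_e(y)+h_e(x)(x-y)\ \ge\ \max\Big\{\frac{x\ell_e(x)}{\alpha},\ \frac{xh_e(x)}{\rho}\Big\}.
\end{equation}
Then \textsc{Threshold}$(h,\bar f)$ is $\alpha$-consistent and $\rho$-robust.
\end{lemma}

\begin{proof}
\textbf{Consistency.}
The function $x\mapsto\int_0^x(h_e-\hl_e)$ is nondecreasing up to $\bar f_e$ and constant afterwards. So $\bar f$ maximizes $\Phi^h-\hat\Phi$. As it also minimizes $\Phi^h$, it minimizes $\hat\Phi$. Moreover $\hat C(\bar f)=C(\bar f)$. Let $f^*$ be optimal for $\bar r$. First-order optimality of $\bar f$ gives $\sum_e h_e(\bar f_e)(\bar f_e-f^*_e)\le0$, and so by \eqref{eq:one}
\[
C(f^*)\ge\sum_e\big(f_e^*\ell_e(f_e^*)+h_e(\bar f_e)(\bar f_e-f^*_e)\big)\ge\frac{C(\bar f)}{\alpha}.
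\]

\textbf{Robustness.}
Fix any demand, let $f$ minimize $\hat\Phi$, and let $f^*$ be optimal. Each $\hl_e$ is nondecreasing and left-continuous. Let $t_e$ be the right limit of $\hl_e$ at $f_e$ if $f^*_e>f_e$, and let $t_e=\hl_e(f_e)$ otherwise. Then $\hl_e(f_e)\le t_e\le h_e(f_e)$. The one-sided derivative of $\hat\Phi$ at $f$ in the direction $f^*-f$ equals $\sum_et_e(f_e^*-f_e)$, and it is nonnegative.

The inequality $y\ell_e(y)+t(x-y)\ge xt/\rho$ is affine in $t$. It holds for $t=0$, and by \eqref{eq:one} for $t=h_e(x)$, so it holds in between. Therefore
\[
C(f^*)\ge\sum_e\big(f_e^*\ell_e(f_e^*)+t_e(f_e-f^*_e)\big)\ge\frac1\rho\sum_ef_et_e\ge\frac{\hat C(f)}{\rho}.\qedhere
\]
\end{proof}

\subsection{Bounded-degree Polynomials}

For $\beta\in[1,d+1]$, differentiation gives
\begin{equation}\label{eq:pigou}
\min_{0\le z\le1}\{z^{d+1}+\beta(1-z)\}=\frac{\beta}{B_d(\beta)},
\end{equation}
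with the minimum at $z=(\beta/(d+1))^{1/d}$. This quantity increases strictly with $\beta$ and equals $1$ at $\beta=d+1$.

\begin{lemma}\label{lem:poly}
Let $h_e$ be given by \eqref{eq:h}. For all $x,y\ge0$,
\[
y\ell_e(y)+h_e(x)(x-y)\ge\frac{\beta}{B_d(\beta)}\,x\ell_e(x).
\]
\end{lemma}

\begin{proof}
By linearity we may take $\ell_e(x)=x^k$. The case $x=0$ is immediate, so by homogeneity we may take $x=1$. If $k+1\le\beta$, the left side is $y^{k+1}+(k+1)(1-y)\ge1$. Otherwise it is $y^{k+1}+\beta(1-y)$, which is increasing for $y\ge1$. For $y\le1$ we have $y^{k+1}\ge y^{d+1}$, and \eqref{eq:pigou} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:na}]
Since $h_e\le\beta\ell_e$, Lemma~\ref{lem:poly} gives \eqref{eq:one} with $\alpha=B_d(\beta)/\beta$ and $\rho=B_d(\beta)$. Apply Lemma~\ref{lem:one}.
\end{proof}

\subsection{General Latency Classes}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
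We use \textsc{Threshold} with $h_e=h_{\ell_e}$, where $h_\ell(0)=\ell(0)$, and $h_\ell=0$ if $\ell=0$. Fix a nonzero $\ell\in\cL$ and $x>0$. For $t\le\ell^*(x)$, the convex function $y\mapsto y\ell(y)+t(x-y)$ is nondecreasing on $[x,\infty)$. So $P_\ell(x,t)$ is its minimum over all $y\ge0$. Thus \eqref{eq:cap} gives \eqref{eq:one} with $\alpha=\alpha_\cL(\rho)$. At $x=0$, inequality \eqref{eq:one} just says $y\ell(y)\ge y\ell(0)$.

It remains to check that $h_\ell$ is continuous and nondecreasing. For $0<t\le\ell^*(x)$, the condition $xt\le\rho P_\ell(x,t)$ is equivalent to $q(x)\le1/t$, where
\[
q(x)=\sup_{y>0}\frac{y-(1-1/\rho)x}{y\ell(y)} .
\]
Hence $h_\ell=\min\{\ell^*,1/q\}$ on $(0,\infty)$. The function $q$ is positive, nonincreasing and convex. It is finite because $q(x)\le1/\ell(x)$, and so it is continuous on $(0,\infty)$. Continuity of $h_\ell$ at $0$ follows from $\ell\le h_\ell\le\ell^*$. Lemma~\ref{lem:one} now applies.
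\end{proof}

\section{Atomic Congestion Games}\label{sec:at}

For integers $m\ge2$ and $N\ge1$, let
\[
F_m(N,\alpha)=\frac{(N+1)\big((N+1)^m-N^m\big)}{(N+1)^m-N^m+\alpha\big((N-1)^m+N^{m-1}\big)},
\]
and let $R_d(\alpha)$ be the larger of $d+1$ and $\sup\{F_m(N,\alpha):2\le m\le d+1,\ N\ge1\}$.

\begin{theorem}\label{thm:dip}
For every $\alpha\ge1$, the \textsc{Dip}$(\alpha,\bar r)$ mechanism has
\[
\mbox{Consistency: }\ \alpha\,;\qquad\mbox{Robustness: }\ R_d(\alpha)\le\kappa(\alpha)(d+1).
\]
\end{theorem}

For $m=2$, the inequality $F_2(N,1)\le60/29$ reduces to $(2N-13)(N-7)\ge0$, and $F_2(N,65/62)\le2$ reduces to $(3N-16)(N-6)\ge0$. Both hold for all integers $N$, which gives the following.

\begin{corollary}
For affine latencies, \textsc{Dip} is $1$-consistent and $60/29$-robust with $\alpha=1$, and it is $65/62$-consistent and $2$-robust with $\alpha=65/62$.
\end{corollary}

If the modified latencies must be nondecreasing, we still improve on the bound $(d+1)^2/\alpha$ of \cite{CCSV26a}.

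\begin{theorem}\label{thm:plateau}
For every $\alpha\in[1,d+1]$, there is a monotone mechanism that is $\alpha$-consistent and $(d+1)B_d(\alpha)/\alpha$-robust.
\end{theorem}

For a latency $\ell$, write $T(x)=x\ell(x)$ and $\mu(x)=T(x)-T(x-1)$. For $\ell(x)=x^{m-1}$ and integers $x\ge1$, we have
\begin{equation}\label{eq:basic}
\ell(x)\le\mu(x),\qquad x\mu(x)\le mT(x),\qquad T(x)\le m\sum_{i=1}^x\ell(i).
\end{equation}
When discussing a single resource, we write $\hat\Phi(x)=\sum_{i=1}^x\hl(i)$. Both robustness proofs use the potential method. If every resource satisfies
\begin{equation}\label{eq:method}
x\hl(x)\le R\,\hat\Phi(x)\quad\text{and}\quad\hat\Phi(x)\le T(x)\qquad\text{for all }x\ge1,
\end{equation}
then a potential minimizer $s$ and an optimum $s^*$ satisfy $\hat C(s)\le R\hat\Phi(s)\le R\hat\Phi(s^*)\le RC(s^*)$. So the mechanism is $R$-robust.

\subsection{The \textsc{Dip} Mechanism}

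We describe the construction for a monomial $\ell(x)=x^{m-1}$ with $1\le m\le d+1$. Let
\[
g(x)=\max\{\ell(x),\mu(x)/\alpha\},\qquad G(x)=\sum_{i=1}^xg(i).
\]
Then $\ell\le g\le\mu$ and $T/\alpha\le G\le T$. Given a threshold $N\ge1$, let $\lambda$ be the largest number in $[0,1]$ such that
\begin{equation}\label{eq:lambda}
\lambda\big(T(N-1)-G(N-1)\big)\le g(N)-\ell(N),
\end{equation}
and set
\begin{equation}\label{eq:dip}
\hl(x)=\begin{cases}(1-\lambda)g(x)+\lambda\mu(x),&1\le x<N,\\ \ell(N),&x=N,\\ g(x),&x>N.\end{cases}
\end{equation}
For $N=0$, set $\hl=g$. In all cases $\ell\le\hl\le\mu$. For a polynomial $\ell_e$, we obtain $g_e$, $G_e$ and $\hl_e$ by adding the functions of its monomials with weights $a_{e,k}$, using the same threshold for all of them.

\begin{definition}[\textsc{Dip}$(\alpha,\bar r)$]
Let $\bar s$ minimize $\Phi^g$ for the demand $\bar r$. On each resource $e$, use the latency \eqref{eq:dip} with threshold $N=x_e(\bar s)$.
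\end{definition}

For $\alpha=1$, the profile $\bar s$ is the predicted optimum. The mechanism then charges the marginal cost at every load except the predicted one, where it charges the original latency.

\subsection{Bounded-degree Polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:dip}]
\textbf{Consistency.}
Fix a monomial with threshold $N\ge1$. For $0\le x<N$ we have $\hat\Phi(x)-G(x)=\lambda(T(x)-G(x))\ge0$. For $x\ge N$,
\begin{equation}\label{eq:after}
\hat\Phi(x)-G(x)=\lambda\big(T(N-1)-G(N-1)\big)-\big(g(N)-\ell(N)\big),
\end{equation}
which is independent of $x$ and nonpositive by \eqref{eq:lambda}. So $\hat\Phi-G$ is minimized at $N$, and this is also true for $N=0$. Hence $\bar s$ minimizes both $\hat\Phi-\Phi^g$ and $\Phi^g$, and therefore $\hat\Phi$. If $s^*$ is optimal for $\bar r$, then
\[
\hat C(\bar s)=C(\bar s)\le\alpha\Phi^g(\bar s)\le\alpha\Phi^g(s^*)\le\alpha C(s^*).
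\]

\textbf{Robustness.}
It suffices to verify \eqref{eq:method} for each monomial, with $R=R_d(\alpha)\ge m$. The bound $\hat\Phi\le T$ follows from $\hl\le\mu$. By \eqref{eq:basic} we also have
\begin{equation}\label{eq:g}
xg(x)\le mG(x).
\end{equation}
Indeed, use $G(x)\ge\sum_{i\le x}\ell(i)$ if $g(x)=\ell(x)$, and use $G\ge T/\alpha$ if $g(x)=\mu(x)/\alpha$. We now prove $x\hl(x)\le R\hat\Phi(x)$ in four cases.
\begin{enumerate}[(a)]
\item If $\hl(x)=\ell(x)$, it follows from $\hat\Phi(x)\ge\sum_{i\le x}\ell(i)$ and \eqref{eq:basic}. This covers $x=N$ and $m=1$.
\item If $x<N$, take the convex combination of \eqref{eq:g} and $x\mu(x)\le mT(x)$ with weights $1-\lambda$ and $\lambda$.
\item If $x>N$ and either $N=0$ or $\lambda<1$, then $\hat\Phi(x)=G(x)$; in the latter case this is because \eqref{eq:lambda} is an equality and \eqref{eq:after} vanishes. Apply \eqref{eq:g}.
\item In the remaining case $m\ge2$, $x>N\ge1$, $\lambda=1$ and $\hl(x)=\mu(x)/\alpha$. Since $g\ge\mu/\alpha$,
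\[
\alpha\hat\Phi(x)\ge K+T(x),\qquad\text{where }K=\alpha\big(T(N-1)+\ell(N)\big)-T(N).
\]
So we need $RT(x)-x\mu(x)\ge-RK$. At $x=N+1$, this is exactly the inequality $R\ge F_m(N,\alpha)$. It then holds for larger $x$, because
\[
RT(x)-x\mu(x)=(R-m)x^m+mx\int_0^1\big(x^{m-1}-(x-t)^{m-1}\big)\,dt
\]
is nondecreasing for $x\ge1$.
\end{enumerate}
Finally, $R_d(\alpha)\le\kappa(\alpha)(d+1)$ by Lemma~\ref{lem:arith} in Appendix~\ref{app}.
\end{proof}

\subsection{Monotone Mechanisms}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Let $\bar s$ be optimal for $\bar r$. On a resource with polynomial latency $\ell$ and load $N$ in $\bar s$, set
\[
\hl(x)=\begin{cases}\min\{\mu(x),\alpha\ell(N)\},&1\le x\le N,\\ \mu(x),&x>N.\end{cases}
\]
Since $\mu$ is nondecreasing, so is $\hl$, and $\ell\le\hl\le\mu$.

\textbf{Consistency.}
The function $T-\hat\Phi$ is nondecreasing up to $N$ and constant afterwards. So $\bar s$ maximizes $C-\hat\Phi$ and minimizes $C$, and hence it minimizes $\hat\Phi$. Also $\hat C(\bar s)\le\alpha C(\bar s)$.

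\textbf{Robustness.}
Let $\theta=\alpha/B_d(\alpha)\le1$, and let $h\le\alpha\ell$ be the function \eqref{eq:h} with $\beta=\alpha$. For $x\le N$ there is an integer $y\in[0,x]$ such that
\[
\hat\Phi(x)=T(y)+\alpha\ell(N)(x-y)\ge T(y)+h(x)(x-y)\ge\theta T(x),
\]
where the last step is Lemma~\ref{lem:poly}. For $x>N$ we get $\hat\Phi(x)=\hat\Phi(N)+T(x)-T(N)\ge\theta T(x)$ as well. Since $x\hl(x)\le(d+1)T(x)$ and $\hat\Phi\le T$, condition \eqref{eq:method} holds with $R=(d+1)/\theta$.
\end{proof}

\section{Impossibility Results}\label{sec:lb}

We repeatedly use one observation. If some demand has no choice but to put load $x>0$ on $e$ and to use nothing else, then weak $\rho$-robustness implies
\begin{equation}\label{eq:forced}
\hl_e(x)\le\rho\,\ell_e(x).
\end{equation}
In atomic games such a demand exists for every resource and every integer $x\ge1$.

\subsection{Non-atomic Games}\label{sec:nalb}

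\begin{theorem}\label{thm:nalb}
Let $\cL$ be a class of standard latency functions that contains all nonnegative constants. If a mechanism for networks with latencies in $\cL$ is weakly $\rho$-robust, then $\rho\ge\poa(\cL)$. If it is also weakly $\alpha$-consistent, then $\alpha\ge\alpha_\cL(\rho)$.

In particular, for polynomials of degree $d$ we have $\rho\ge B_d(1)$, and if $\rho=B_d(\beta)$ with $\beta\in[1,d+1]$, then $\alpha\ge B_d(\beta)/\beta$.
\end{theorem}

\begin{lemma}\label{lem:test}
Let $\ell\in\cL$ and $\bar x,c>0$ satisfy $\bar xc>\rho P_\ell(\bar x,c)$. There is a network with an edge $e$ of latency $\ell$, and a demand $\bar r$ with $\Copt(\bar r)=P_\ell(\bar x,c)$, on which every weakly $\rho$-robust mechanism has the following properties:
\begin{enumerate}[(1)]
\item $\sup_{0<x\le\bar x}\hl_e(x)<c$;
\item every stable flow for $\bar r$ puts load $\bar x$ on $e$.
\end{enumerate}
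\end{lemma}

\begin{proof}
By assumption there is $z\in[0,1]$ with
\[
\sigma:=c\big(1-\rho(1-z)\big)-\rho z\ell(z\bar x)>0 .
\]
In particular $1-\rho(1-z)>0$. Let $\epsilon=\sigma/(2+2\rho)$ and $c_j=c+j\epsilon$ for $j=0,\dots,J$, where $J$ is large enough that $c_J>\rho\ell(\bar x)$. The network has the edge $e=(u,v)$ and sources $s_0,\dots,s_J$. Each $s_j$ has an edge to $u$ of latency $0$ and an edge to $v$ of latency $c_j$. The demand $\bar r$ sends $\bar x$ units from $s_0$ to $v$.

Let $M=\sup_{0<x\le\bar x}\hl_e(x)$. By \eqref{eq:forced}, $M\le\rho\ell(\bar x)$, and the edges of latency $0$ keep latency $0$ at positive loads. We claim:
\begin{quote}
$(*)$ If $c_j>M$ and the demand sends $x\le\bar x$ units from $s_j$ to $v$, then every stable flow sends all of them through $e$.
\end{quote}
Indeed, suppose that the direct edge carries flow. Its modified latency is at least $c_j$ at every load, while that of the path through $e$ is at most $M$ at every load in $(0,x]$. So the flow is not a user equilibrium, and moving all of it to $e$ strictly lowers the potential.

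Suppose now that $M\ge c$. Choose $j$ with $M<c_j\le M+\epsilon$, and $x\in(0,\bar x]$ with $\hl_e(x)\ge M-\epsilon$. Let the actual demand send $x$ units from $s_j$ to $v$. By $(*)$, a stable flow costs at least $x(M-\epsilon)$. Comparing it with the flow that sends only $zx$ units through $e$, robustness gives
\[
M-\epsilon\le\rho\big(z\ell(z\bar x)+(1-z)(M+\epsilon)\big).
\]
Hence $\sigma\le M(1-\rho(1-z))-\rho z\ell(z\bar x)\le(1+\rho)\epsilon=\sigma/2$, a contradiction. This proves (1), and (2) follows from $(*)$ with $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nalb}]
If $\rho<\poa(\cL)$, then Lemma~\ref{lem:test} applies to some $\ell$ and $\bar x$ with $c=\ell(\bar x)$. Its first conclusion contradicts $\hl_e\ge\ell$.

Next suppose that $1\le\alpha<\alpha_\cL(\rho)$. Choose $\ell$ and $\bar x$ with $\bar x\ell(\bar x)>\alpha P_\ell(\bar x,h_\ell(\bar x))$. Since $P_\ell(\bar x,\ell^*(\bar x))=\bar x\ell(\bar x)$, we have $h_\ell(\bar x)<\ell^*(\bar x)$. By continuity there is $c\in(h_\ell(\bar x),\ell^*(\bar x))$ with $\bar x\ell(\bar x)>\alpha P_\ell(\bar x,c)$. The maximality of $h_\ell(\bar x)$ gives $\bar xc>\rho P_\ell(\bar x,c)$. Take the network and the prediction $\bar r$ of Lemma~\ref{lem:test}. Every stable flow for $\bar r$ costs at least $\bar x\ell(\bar x)>\alpha\Copt(\bar r)$, so the mechanism is not weakly $\alpha$-consistent.

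For polynomials, take $\ell(x)=x^d$ and $x=1$. By \eqref{eq:pigou}, $P_\ell(1,t)=t/B_d(t)$ for $t\in[1,d+1]$. So $\poa(\cL)\ge B_d(1)$. If $\rho=B_d(\beta)$, then $h_\ell(1)=\beta$, and so $\alpha_\cL(\rho)\ge B_d(\beta)/\beta$.
\end{proof}

\subsection{Atomic Games}

Let $\rho^*_d(\alpha)$ be the infimum of all $\rho$ for which some atomic mechanism is weakly $\alpha$-consistent and weakly $\rho$-robust. Theorem~\ref{thm:dip} gives $\rho_d^*(\alpha)\le R_d(\alpha)\le\kappa(\alpha)(d+1)$.

\begin{theorem}\label{thm:atlb}
Let $\delta_d=2(d+2)^32^{-d}$.
\begin{enumerate}[(i)]
\item Every weakly $\rho$-robust mechanism has $\rho\ge d+1-\delta_d$, whatever its consistency.
\item $R_d(1)-\delta_d\le\rho_d^*(1)\le R_d(1)$.
\item For every fixed $\alpha\ge1$, $\lim_{d\to\infty}\rho^*_d(\alpha)/(d+1)=\kappa(\alpha)$.
\item For no $d\ge1$ is there a weakly $1$-consistent and weakly $(d+1)$-robust mechanism.
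\end{enumerate}
\end{theorem}

The proof uses the following games.

\begin{definition}[Ladder]
Given a resource $e$ and integers $0\le y<x$, a \emph{ladder} has $y$ players whose only strategy is $\{e\}$, and flexible players $y+1,\dots,x$. Each flexible player $i$ has a private resource $k_i$ of constant latency $c_i$. Each pair $i<j$ of flexible players has a resource $b_{ij}$ of latency $w_{ij}t^d$ at load $t$. Player $i$ has the two strategies
\[
\mathrm{on}_i=\{e\}\cup\{b_{ji}:j<i\},\qquad\mathrm{off}_i=\{k_i\}\cup\{b_{ij}:j>i\}.
\]
\end{definition}

Consider a profile in which $i$ is the first flexible player who is off, and let $S$ be the set of later players who are on. Then $b_{ij}$ has load $2$ for $j\in S$, and $b_{ji}$ is unused for $j<i$. If the profile is an equilibrium under a weakly $\rho$-robust mechanism, then $i$ does not gain by switching, and so by \eqref{eq:forced}
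\begin{equation}\label{eq:stay}
c_i+2^d\sum_{j\in S}w_{ij}\ \le\ \hl_e(i+|S|)+\rho\sum_{j<i}w_{ji}.
\end{equation}

\begin{lemma}[Ladder Lemma]\label{lem:ladder}
Fix $d$, $\rho$ and $n$, and put $\zeta=(\rho+1)2^{-d}$. There is a finite set $A$ of resources with the following property. Suppose that an instance contains $A$ and a further resource $e$ with latency $\ell(x)=x^k$, $k\le d$, and that the mechanism is weakly $\rho$-robust. Let $0\le y<x\le n$, and let $p(y+1),\dots,p(x)$ be a nondecreasing convex sequence with $p(i)\ge\hl_e(i)$ and $p(x)=\hl_e(x)$. Then
\[
\frac1\rho\le\frac{T(y)+\sum_{i=y+1}^xp(i)}{x\,p(x)}+\zeta .
\]
\end{lemma}

\begin{proof}
Let $\epsilon=\zeta/((\rho+2)n^2)$. The set $A$ consists of many resources of latency $\epsilon$ and many of latency $\epsilon t^d$. We build a ladder in which the $k_i$ and $b_{ij}$ are disjoint bundles of resources from $A$; inequality \eqref{eq:stay} remains valid for bundles. Let $w_{ij}$ be the least multiple of $\epsilon$ that is at least $2^{-d}(p(j)-p(j-1))$. Let $c_i$ be the least multiple of $\epsilon$ that exceeds $p(i)+\rho\sum_{j<i}w_{ji}$. By \eqref{eq:forced}, $1\le p(x)\le\rho n^d$. So the bundle sizes are bounded in terms of $d$, $\rho$ and $n$, and $A$ can be fixed before the mechanism acts.

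Take this ladder as the actual demand. For every $i$ and every set $S$ of later players, convexity gives
\[
2^d\sum_{j\in S}w_{ij}\ge\sum_{j\in S}\big(p(j)-p(j-1)\big)\ge p(i+|S|)-p(i).
\]
By the choice of $c_i$, inequality \eqref{eq:stay} can never hold. So in every equilibrium all flexible players are on, and the cost is at least $xp(x)$.

The total weight $W=\sum_{i<j}w_{ij}$ is at most $2^{-d}(x-1)p(x)+n^2\epsilon$. If all flexible players are off, the original social cost is
\[
T(y)+\sum_ic_i+W\le T(y)+\sum_ip(i)+(\rho+1)W+n\epsilon\le T(y)+\sum_ip(i)+\zeta xp(x),
\]
where we used $(\rho+2)n^2\epsilon=\zeta\le\zeta p(x)$. Weak $\rho$-robustness now gives the claim.
\end{proof}

We convert such bounds into additive form as follows:
\begin{equation}\label{eq:convert}
\frac1\rho\le\frac1R+\zeta\quad\Longrightarrow\quad\rho\ge R-R^2(R+1)2^{-d}.
\end{equation}
This is trivial if $\rho>R$, and otherwise $R-\rho\le R\rho\zeta$. For $R\le1.07(d+1)$ the error term is at most $\delta_d$.

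\begin{proof}[Proof of Theorem~\ref{thm:atlb}]
In parts (i)--(iii), the instance contains the set $A$ of Lemma~\ref{lem:ladder} in addition to the resources described. The prediction does not use $A$.

\medskip\noindent\textbf{Part (i).}
The claim is trivial for $d=1$, so let $d\ge2$. Fix $\eta\in(0,1)$ and $n$, and let $e$ have latency $x^d$. Let $x$ maximize $\hl_e(i)/i^{d-\eta}$ over $1\le i\le n$. The maximum is at least $n^\eta$, and by \eqref{eq:forced} it is at most $\rho x^\eta$. Hence $x\ge n\rho^{-1/\eta}$. Apply Lemma~\ref{lem:ladder} with $y=0$ and $p(i)=\hl_e(x)(i/x)^{d-\eta}$. Since $\sum_{i\le x}(i/x)^{d-\eta}\le x/(d+1-\eta)+1$, we obtain
\[
\frac1\rho\le\frac1{d+1-\eta}+\frac{\rho^{1/\eta}}{n}+\zeta .
\]
Let $n\to\infty$, then let $\eta\to0$, and use \eqref{eq:convert}.

\medskip\noindent\textbf{Part (ii).}
Fix $2\le m\le d+1$ and $N\ge1$. Let $e$ have latency $\ell(x)=x^{m-1}$, and let $\ell(N)<c<\mu(N+1)$. In the prediction, $N$ players must use $e$, and one more player chooses between $e$ and a private resource of constant latency $c$. In the unique optimum that player takes the private resource. Weak $1$-consistency forces this profile to be an equilibrium with unchanged latencies. So
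\begin{equation}\label{eq:jump}
\hl_e(N)=\ell(N),\qquad\hl_e(N+1)\ge c.
\end{equation}
Lemma~\ref{lem:ladder} with $y=N-1$, $x=n=N+1$ and $p=\hl_e$ gives
\[
\frac1\rho\le\frac{T(N-1)+\ell(N)}{(N+1)c}+\frac1{N+1}+\zeta .
\]
As $c\uparrow\mu(N+1)$, the right side tends to $1/F_m(N,1)+\zeta$. Together with \eqref{eq:convert} and part (i), this proves (ii).

\medskip\noindent\textbf{Part (iii).}
By Theorem~\ref{thm:dip} only the lower bound is needed, and by part (i) we may assume $\kappa(\alpha)>1$. Fix $\kappa'\in(1,\kappa(\alpha))$. Suppose that for arbitrarily large $d$ some mechanism is weakly $\alpha$-consistent and weakly $\rho$-robust, with $\rho=\kappa'(d+1)$. By \eqref{eq:kappa} we can fix $u>0$, $\alpha'>\alpha$ and a positive integer $L$ such that
\begin{equation}\label{eq:choice}
\kappa'\big(u+\alpha'\chi(u)\big)<1,\qquad\ee^{-uL}+1/\alpha'<1/\alpha .
\end{equation}
Asymptotic notation below refers to $d\to\infty$. Let $e$ have latency $\ell(x)=x^d$, and put $y=\lfloor d/u\rfloor$ and $n=y+L$. Then $T(i\pm1)/T(i)\to\ee^{\pm u}$ for $y\le i\le n$.

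The prediction is the ladder on $e$ with flexible players $y+1,\dots,n$, constants $c_i=\mu(i)/\alpha'$, and all weights equal to $w=2^{-d}\rho\ell(n)$. We have $c_i=\Theta(T(y))$ and $L^2\rho w=o(T(y))$. Putting all flexible players off and using \eqref{eq:choice}, we get for large $d$
\[
\alpha\Copt(\bar r)\le\alpha\big(T(y)+T(n)/\alpha'+L^2w\big)<T(n).
\]
By consistency, some equilibrium costs less than $T(n)$, so some flexible player is off in it. Let $N+1$ be the first such player. The right side of \eqref{eq:stay} is at most $\rho\ell(n)+L\rho w<2^dw+c_{N+1}$. So $S$ is empty, and $e$ has load $N$. The bound on the cost and inequality \eqref{eq:stay} now give
\[
\hl_e(N)<\frac{T(n)}{N}=o(T(N)),\qquad
\hl_e(N+1)\ge c_{N+1}-L\rho w=\Big(\frac{\ee^u-1}{\alpha'}-o(1)\Big)T(N).
\]
In particular $\hl_e(N)\le\hl_e(N+1)$. Apply Lemma~\ref{lem:ladder} to the loads $N-1$ and $N+1$, with $p=\hl_e$:
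\[
\frac{N+1}{\rho}\le\frac{T(N-1)+\hl_e(N)}{\hl_e(N+1)}+1+(N+1)\zeta\le\frac{\alpha'\ee^{-u}}{\ee^u-1}+1+o(1).
\]
The left side tends to $1/(u\kappa')$. Hence $1\le\kappa'(u+\alpha'\chi(u))$, contradicting \eqref{eq:choice}.

\medskip\noindent\textbf{Part (iv).}
Fix $d$, put $m=d+1$ and $\epsilon=1/(8m)$, and let $N$ be large. Let $e$ have latency $\ell(x)=x^d$, and let $b$ have latency $wx^d$ with $w=\frac23N^d$. The prediction is the disjoint union of two games as in part (ii), one on $e$ with threshold $N$ and one on $b$ with threshold $1$. With suitable private constants, the argument for \eqref{eq:jump} gives
\[
\hl_e(N)=N^d,\quad\hl_e(N+1)\ge\mu(N+1)-\tfrac1N,\quad\hl_b(1)=w,\quad\hl_b(2)\ge\big(2^m-\tfrac54\big)w.
\]
Also $\hl_e(N+1)\le m(N+1)^d$ by \eqref{eq:forced}.

The instance has two more resources $k_1,k_2$, of constant latencies $c_1=(\frac13+\epsilon)N^d$ and $c_2=(m+\frac23+\epsilon)N^d$. In the actual demand, $N-1$ players must use $e$. Player 1 chooses between $\{e\}$ and $\{b,k_1\}$, and player 2 between $\{e,b\}$ and $\{k_2\}$. For large $N$, the strategy $\{e\}$ is strictly dominant for player 1, since
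\[
N^d<w+c_1\qquad\text{and}\qquad m(N+1)^d<\big(\tfrac13 2^{m+1}-\tfrac12\big)N^d\le\hl_b(2)+c_1 .
\]
Player 2 then strictly prefers $\{e,b\}$, since $m(N+1)^d+w<c_2$. So the unique equilibrium has
\[
\hat C\ge(N+1)\big(\mu(N+1)-\tfrac1N\big)+w=mN^m+\Big(m+\tbinom m2+\tfrac23\Big)N^d+O(N^{d-1}).
\]
Putting both players on their other strategies shows that
\[
\Copt\le(N-1)^m+w+c_1+c_2=N^m+\big(\tfrac53+2\epsilon\big)N^d+O(N^{d-1}).
\]
Thus $\hat C-m\Copt\ge\big((m-1)(\frac m2-\frac23)-\frac14\big)N^d-O(N^{d-1})$. This is positive for $m\ge2$ and large $N$, which contradicts weak $m$-robustness.
\end{proof}

\subsection{Monotone Mechanisms}

\begin{theorem}\label{thm:monlb}
Let $1<\beta\le d+1$ and $\alpha<B_d(\beta)/\beta$. If a monotone atomic mechanism is weakly $\alpha$-consistent and weakly $\rho$-robust, then
\[
\rho\ge\beta B_d(1)-2(d+1)^62^{-d}.
\]
Consequently, the optimal robustness of monotone mechanisms is $(d+1)B_d(1)-o(1)$ for $\alpha=1$, and it is $\Theta(d^2/\ln d)$ for every fixed $\alpha$.
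\end{theorem}

\begin{proof}
Let $n$ be large, let $e$ have latency $x^d$, and include the set $A$ of Lemma~\ref{lem:ladder}. In the prediction, each of $n$ players chooses between $e$ and a private resource of constant latency $\beta n^d$. By \eqref{eq:pigou}, $\Copt(\bar r)/n^{d+1}\to\beta/B_d(\beta)$ as $n\to\infty$. So some equilibrium costs less than $n^{d+1}$. If $N$ is its load on $e$, then
\[
N\hl_e(N)+(n-N)\beta n^d<n^{d+1}.
\]
It follows that $n(1-1/\beta)<N<n$ and $\hl_e(N)<n^d$. By monotonicity, $\hl_e(i)<n^d$ for all $i\le N$. The players who avoid $e$ do not gain by joining it, so $\hl_e(N+1)\ge\beta n^d$.

Let $z\in[0,1]$ satisfy $z^{d+1}+1-z=1/B_d(1)$, as in \eqref{eq:pigou}. Apply Lemma~\ref{lem:ladder} with $y=\lfloor zN\rfloor$, $x=N+1$, $p(i)=n^d$ for $i\le N$, and $p(N+1)=\hl_e(N+1)$. Since $T(y)+(N-y)n^d\le Nn^d/B_d(1)+n^d$, we obtain
\[
\frac1\rho\le\frac1{\beta B_d(1)}+\frac2{N+1}+\zeta .
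\]
Let $n\to\infty$ and use \eqref{eq:convert} with $R=\beta B_d(1)\le(d+1)^2$.

For $\alpha=1$ we may let $\beta\uparrow d+1$. For fixed $\alpha$, take $\beta=b(d+1)$ with $b\in(0,1)$ constant. As $d\to\infty$, $B_d(\beta)/\beta$ tends to $1/(b(1+\ln(1/b)))$, which exceeds $\alpha$ if $b$ is small enough. The matching upper bounds are given by Theorem~\ref{thm:plateau}.
\end{proof}

\appendix

\section{An Arithmetic Lemma}\label{app}

\begin{lemma}\label{lem:arith}
For all integers $m\ge2$ and $N\ge1$ and all $\alpha\ge1$, we have $F_m(N,\alpha)\le\kappa(\alpha)\,m$.
\end{lemma}

\begin{proof}
Write $F=F_m(N,\alpha)$. If $N<m$, then $F\le N+1\le m$. So assume $N\ge m$, and put $s=1/N\le1/2$ and $w=m\ln(1+s)\in(0,1]$. Then
\[
\frac mF=\frac{ms}{1+s}\left(1+\alpha\,\frac{(1-s)^m+s}{\ee^w-1}\right).
\]
By Bernoulli's inequality,
\[
\ee^w\big((1-s)^m+s\big)=(1-s^2)^m+s(1+s)^m\ge1-ms^2+s(1+ms)=1+s .
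\]
Also $(1+s)\ln(1+s)\le s(1+s/2)$, so $ms/(1+s)\ge w/(1+s/2)$. Therefore
\[
\frac mF\ge\frac{w+\alpha(1+s)\chi(w)}{1+s/2}\ge\min\Big\{w+\alpha\chi(w),\ \tfrac45\big(w+\tfrac32\alpha\chi(w)\big)\Big\}.
\]
The last step holds because, for fixed $w$, the middle expression is a ratio of affine functions of $s$, and so it is monotone on $[0,1/2]$. The first term of the minimum is at least $1/\kappa(\alpha)$ by \eqref{eq:kappa}. It remains to bound the second.

The function $-\ln\chi(w)=\ln\int_1^2\ee^{tw}\,dt$ is convex. At $w=0$ it has value $0$ and slope $3/2$, and at $w=1$ its value is $\ln(\ee^2-\ee)<1.542$. Hence $\chi(w)\le\ee^{-1.5w}$ for all $w>0$, and $\chi(w)\ge\ee^{-1.542w}$ for $0<w\le1$. For $a,\gamma>0$ with $a\gamma>1$, the minimum of $w+a\ee^{-\gamma w}$ over $w>0$ is $(1+\ln(a\gamma))/\gamma$. It follows that
\begin{align*}
\tfrac45\big(w+\tfrac32\alpha\chi(w)\big)&\ge\frac45\cdot\frac{1+\ln(2.313\,\alpha)}{1.542}\ge0.953+0.518\ln\alpha,\\
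\frac1{\kappa(\alpha)}&\le\min\Big\{1,\ \frac{1+\ln(1.5\,\alpha)}{1.5}\Big\}\le\min\{1,\ 0.937+0.667\ln\alpha\}.
\end{align*}
The quantity $0.953+0.518\ln\alpha$ exceeds $1$ when $\ln\alpha\ge0.1$, and it exceeds $0.937+0.667\ln\alpha$ when $\ln\alpha\le0.1$. In both cases $m/F\ge1/\kappa(\alpha)$.
\end{proof}

\end{document}
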